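# A short proof of Hsieh's interpolation formulae for $p$-adic triple product $L$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hsieh's theorem on the unbalanced and balanced square-root $p$-adic $L$-functions of three Hida families. One local identity evaluates Ichino's integral both at $p$ and at the bad primes. At a bad prime, the test vector is found by solving two linear equations coming from the local functional equation. The $p$-adic $L$-functions are obtained as limit points of finite sums.

## 1. Introduction

This article reproves the main result of [Hs], namely Theorem 7.1 there, which is the precise form of its Theorems A and B.

Fix an odd prime $p$ and an isomorphism $\overline{\mathbf Q}_p\simeq\mathbf C$. Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbf Q_p$, and let $\mathbf I$ be a normal domain, finite flat over $\Lambda=\mathcal O[[1+p\mathbf Z_p]]$. Let $\mathbf f_1,\mathbf f_2,\mathbf f_3$ be primitive Hida families over $\mathbf I$ with tame conductors $N_i$ and branch characters $\psi_i$. Put $N=\operatorname{lcm}(N_i)$ and $\mathcal R=\mathbf I\widehat\otimes_{\mathcal O}\mathbf I\widehat\otimes_{\mathcal O}\mathbf I$. With $\boldsymbol\omega$ the Teichmüller character, we assume

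- **(ev)** $\psi_1\psi_2\psi_3=\boldsymbol\omega^{2a}$ for some $a\in\mathbf Z$;
- **(sf)** $\gcd(N_1,N_2,N_3)$ is square-free.

As in [Hs, §§3.2–3.3], $\mathcal O$ is large enough to contain the values of the characters modulo $Np$ and to define the constant local parameters of §2.2.

### 1.1. Triple product $L$-functions

Let $Q=(Q_1,Q_2,Q_3)$ be a triple of arithmetic points, with weights $k_i\ge2$ of even sum and finite parts $\epsilon_i$. It is *unbalanced* if $k_1\ge k_2+k_3$, and *balanced* if each weight is less than the sum of the other two. The specialization $f_i$ of $\mathbf f_i$ has character $\psi_i\boldsymbol\omega^{2-k_i}\epsilon_i$ and generates a unitary representation $\pi_{f_i}$. Put
$$r=\tfrac12(k_1+k_2+k_3)-3,\qquad \varsigma=\boldsymbol\omega^{a-r}(\epsilon_1\epsilon_2\epsilon_3)^{1/2},$$
$$\pi_1=\pi_{f_1}\otimes\varsigma^{-1},\quad\pi_2=\pi_{f_2},\quad\pi_3=\pi_{f_3},\quad \Pi=\pi_1\times\pi_2\times\pi_3 .$$
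The central characters $\omega_i$ of the $\pi_i$ have product $1$. Global $L$-functions are complete, so $L(\frac12,\Pi)$ is the number $\Gamma_{\mathbf V_Q^\dagger}(0)L(\mathbf V^\dagger_Q,0)$ of [Hs].

Let $\Sigma^-$ be the set of $\ell\mid N$ with $\varepsilon(\frac12,\Pi_\ell)=-1$. Put $N^-=\prod_{\ell\in\Sigma^-}\ell$ and $N^+=N/N^-$. Call two supercuspidal representations $\pi,\pi'$ an *exceptional pair* if $\pi$ is isomorphic to its unramified quadratic twist and to an unramified twist of $\tilde\pi'$. Let $\Sigma_{\rm exc}$ be the set of $\ell$ at which two of the $\pi_{i,\ell}$ form an exceptional pair and the third is unramified. Neither set depends on $Q$ (§2.2).

### 1.2. The modified Euler factors at $p$

For a $p$-stabilized newform $f$ of weight $k$, let $\chi_f$ be the unramified character of $\mathbf Q_p^\times$ with $\chi_f(p)=a_p(f)p^{(1-k)/2}$. Put $\chi_1=\chi_{f_1}\varsigma_p^{-1}$, $\chi_2=\chi_{f_2}$, $\chi_3=\chi_{f_3}$ and $\upsilon_i=\omega_{i,p}\chi_i^{-1}$. Define
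$$\mathcal E^{\rm unb}=\frac{\gamma(\frac12,\pi_{2,p}\times\pi_{3,p}\otimes\chi_1)^{-1}}{L(\frac12,\Pi_p)},\qquad
\mathcal E^{\rm bal}=\frac{\prod_\xi\gamma(s,\xi)^{-1}\big|_{s=1/2}}{L(\frac12,\Pi_p)},$$
where $\xi$ runs over $\chi_1\chi_2\chi_3,\ \upsilon_1\chi_2\chi_3,\ \chi_1\upsilon_2\chi_3,\ \chi_1\chi_2\upsilon_3$. These are the factors $\mathcal E_p(\mathrm{Fil}^+_\bullet\mathbf V_Q^\dagger)$ of [Hs], because $\gamma$-factors depend only on semisimplifications.

### 1.3. Periods

Put $\mathcal E_p(f,\mathrm{Ad})=-1$ if $\pi_{f,p}$ is special. If $\pi_{f,p}=\chi_f\boxplus\upsilon$, put
$$\mathcal E_p(f,\mathrm{Ad})=\varepsilon(1,\upsilon/\chi_f)\,L(0,\upsilon/\chi_f)^{-1}L(1,\upsilon/\chi_f)^{-1}.$$
Let $f^\circ$ be the newform attached to $f$, with Petersson norm taken on $\Gamma_0$ of its level. Set $\mathcal N(f)=\|f^\circ\|^2\mathcal E_p(f,\mathrm{Ad})$.

A family $\mathbf f$ satisfies **(CR)** if its residual representation is absolutely irreducible and $p$-distinguished. Its congruence ideal in the ordinary Hecke algebra of tame level $\Gamma_1(N_{\mathbf f})$ then has a generator $\eta_{\mathbf f}$. For a Jacquet–Langlands lift $\mathbf f^D$ to the definite quaternion algebra of discriminant $N^-$, let $\eta_{\mathbf f^D}$ be its self-pairing (§4.1). The canonical period and the Gross period of $f=\mathbf f_Q$ are [Hs, Definitions 3.12, 4.12]
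$$\Omega_f=(-2\sqrt{-1})^{k+1}\frac{\mathcal N(f)}{\eta_{\mathbf f}(Q)},\qquad
\Omega_{f^D}=(-2\sqrt{-1})^{k+1}\frac{\mathcal N(f)\,\varepsilon^+(f)}{\eta_{\mathbf f^D}(Q)}.$$
Here $N_{\mathbf f}=N^+_{\mathbf f}N^-$ and $\varepsilon^+(f)=(N_{\mathbf f}^+)^{k/2-1}\prod_{\ell\mid N^+_{\mathbf f}}\varepsilon(\frac12,\pi_{f,\ell})$. Only the reciprocals of these periods will occur.

### 1.4. Statement of the main results

In both theorems $\mathcal O$ may be replaced by a finite unramified extension.

**Theorem A.** *Suppose that $\Sigma^-=\emptyset$ and that $\mathbf f_1$ satisfies (CR). There is $\mathcal L^{\rm unb}\in\mathcal R$ such that, for every unbalanced $Q$,*
$$\mathcal L^{\rm unb}(Q)^2=\frac{L(\frac12,\Pi)}{(\sqrt{-1})^{2k_1}\Omega_{f_1}^2}\cdot\mathcal E^{\rm unb}\cdot\prod_{\ell\in\Sigma_{\rm exc}}(1+\ell^{-1})^2 .$$

**Theorem B.** *Suppose that $p>3$, that $\#\Sigma^-$ is odd, that $\gcd(N^+,N^-)=1$, and that each $\mathbf f_i$ satisfies (CR). Let $\mathbf f_i^D$ be any Jacquet–Langlands lifts. There is $\mathcal L^{\rm bal}\in\mathcal R$ such that, for every balanced $Q$,*
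$$\mathcal L^{\rm bal}(Q)^2=\frac{L(\frac12,\Pi)}{(\sqrt{-1})^{k_1+k_2+k_3-1}\Omega_{f_1^D}\Omega_{f_2^D}\Omega_{f_3^D}}\cdot\mathcal E^{\rm bal}\cdot\prod_{\ell\in\Sigma_{\rm exc}}(1+\ell^{-1})^2 .$$

By Zariski density these formulae determine the squares, so the elements are unique up to sign when $\mathcal R$ is a domain. Hsieh imposes a further ramification condition at $\Sigma^-$, under which the module of lifts is free, and he takes generators. That is a special case of Theorem B. The introduction of [Hs] prints the balanced formula with canonical periods, but the statement proved there, and here, has Gross periods.

The unbalanced construction goes back to Hida [H2], Harris–Tilouine [HT] and Darmon–Rotger [DR]. Balanced periods were first interpolated by Greenberg–Seveso [GS]. The exact formulae are due to Hsieh, and we keep his overall plan: interpolate a period, apply Ichino's formula, and twist to a convenient triple. We use no result proved in [Hs]. Our external inputs are also inputs there, and each is stated where it is used.

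### 1.5. An outline of the proof

The main saving is at the bad primes. In [Hs] an adjustment of levels is prescribed, and four ramified cases are computed using Whittaker newforms away from the torus and conductors of twists. We need newforms only on the torus.

The identity that gives the Euler factors at $p$ (Corollary 5.2) also applies at a bad prime. If one representation is unramified, this identity and its image under the functional equation are two linear equations for the zeta integrals we want. The solution is a divided difference of a polynomial $1+\rho_1x+\rho_2x^2$. One test vector then gives the value $\rho_2-1$, which is $-(1+\ell^{-1})$ for an exceptional pair and $-1$ otherwise.

There are three further simplifications.

- The splitting of Ichino's integral into Rankin–Selberg integrals follows from Plancherel's formula, with no truncation.
- Compactness of $\mathcal R$ replaces both the distribution relation for diagonal cycles and the proof that a product of families is a family.
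- The comparison of periods under twisting needs no level-raising calculation and no multiplicity one theorem for quaternion algebras.

The splitting itself is due to Michel–Venkatesh [MV, Lemma 3.4.2], extended in [Hs, §5.2]; our proof is in the spirit of the unfolding in [SV]. Computing ramified Rankin–Selberg integrals from their functional equation is an idea of Nelson–Pitale–Saha [NPS], and the integrality of such integrals is studied in [Gr]. Our sums in §4 are a form of Hsieh's diagonal cycles, viewed through the open orbit as in [Lo]. Section 7.2 uses Wiles's method [Wi, Ch. 2] together with the Kirillov-model viewpoint of [EH]; see also [Ma, §3.1].

Section 2 is preliminary. Sections 3 and 4 construct the two functions, Sections 5 and 6 compute the local integrals, and Section 7 concludes.

### Notation

An *Iwasawa function* (resp. *unit*) is a function of $Q$ given by an element (resp. unit) of $\mathcal R$, after a finite unramified extension of $\mathcal O$. We write $A\doteq B$ if $A$ is an Iwasawa unit times $B$. By Hensel's lemma, every Iwasawa unit is the square of another.

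The group-like element $\langle\ell\rangle_{\mathbf I}$ specializes to $\langle\ell\rangle^k\epsilon(\ell)$ and has a canonical square root. A Dirichlet character $\xi$ is identified with the Hecke character satisfying $\xi_\ell(\ell)=\xi(\ell)$ for almost all $\ell$; in particular $\varsigma_p(p)=1$. The additive character $\boldsymbol\psi$ is the standard one. Groups act on functions by right translation. At a prime $q$ put
$$n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad \bar n(x)={}^tn(x),\quad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
$$\mathsf j=a(-1),\qquad \tau_n=w\,a(q^n),\qquad V=V_q=a(q^{-1}),\qquad \beta_q=(1+q^{-1})^{-1}.$$
Let $K=\mathrm{GL}_2(\mathbf Z_q)$, and let $[M]$ be the index of $\Gamma_0(M)$ in $\mathrm{SL}_2(\mathbf Z)$. Thus $[q^n]=q^n/\beta_q$ for $n\ge1$.

## 2. Modular forms and automorphic forms

### 2.1. Whittaker functions

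Give $\mathbf Z_q$, $\mathbf Z_q^\times$ and $\mathrm{PGL}_2(\mathbf Z_q)$ volume one. Then $dg=\beta_q|y|^{-1}dx\,d^\times y\,db$ for $g=n(x)a(y)\bar n(b)$. On $\mathrm{PGL}_2(\mathbf R)$ use $y^{-2}dx\,dy\,d\theta$, the circle having volume one.

Let $\pi$ be a tempered representation of $\mathrm{GL}_2(\mathbf Q_v)$ with central character $\omega$. The local components of our forms are tempered, by Deligne. For $W\in\mathcal W(\pi)$ and $W'\in\mathcal W(\tilde\pi)$ write $W(y)=W(a(y))$, $W^\vee=W\otimes\omega^{-1}$, and
$$\langle W,W'\rangle=\int W(y)W'(-y)\,d^\times y,\qquad B_v(W,W')=\frac{\zeta_v(2)\,\langle W,W'\rangle}{\zeta_v(1)L(1,\pi,\mathrm{Ad})}.$$
At a finite place, $W^\circ$ and $\widetilde W^\circ$ denote the new vectors of $\pi$ and $\tilde\pi$ with value $1$ at $1$. If $\pi$ is unramified, then $B_q(W^\circ,\widetilde W^\circ)=1$. Otherwise
$$\langle W^\circ,\widetilde W^\circ\rangle=\begin{cases}1&\text{if }L(s,\pi)=1,\\ \zeta_q(2)&\text{if $\pi$ is unramified special},\\ \zeta_q(1)&\text{in the remaining case.}\end{cases}\tag{2.1}$$
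Let $c$ be the conductor exponent of $\pi$, and put $b_q=[q^c]B_q(W^\circ,\widetilde W^\circ)$.

If $\pi=\chi\boxplus\upsilon$ or $\pi=\chi|\cdot|^{-1/2}\mathrm{St}$, there is a vector $W^\chi$ with
$$W^\chi(y)=\chi(y)|y|^{1/2}\mathbf 1_{\mathbf Z_q}(y).$$
The adelic lift $\varphi_f$ of a $p$-stabilized newform has component $W^{\chi_f}$ at $p$ and $W^\circ$ at the other primes. Its component $W_k$ at infinity has $W_k(y)=y^{k/2}e^{-2\pi y}\mathbf 1_{y>0}$.

For factorizable cusp forms in $\pi$ and $\tilde\pi$, the Rankin–Selberg method gives $\int\varphi\varphi'\,dg=2L(1,\pi,\mathrm{Ad})\prod_vB_v(W_v,W'_v)$ [Wa, Proposition 6]. Since $B_\infty(\mathsf jW_k,W_k)=2^{-k-1}$,
$$\|f^\circ\|^2=2^{-k}L(1,\pi_f,\mathrm{Ad})\prod_qb_q .\tag{2.2}$$

**Lemma 2.1.**

1. *We have $\tau_cW^\circ=\varepsilon(\frac12,\pi)\,\widetilde W^\circ\otimes\omega$.*
2. *If $\pi=\pi_{f,p}$, $\chi=\chi_f$ and $n$ is large, then*
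$$[p^n]\,B_p(\tau_nW^\chi,(W^\chi)^\vee)=\omega(-1)\,\mathcal E_p(f,\mathrm{Ad})\,\big(a_p(f)p^{1-k/2}\big)^n\,b_p .$$

*Proof.* Both parts are standard consequences of the functional equation [JL, Theorem 2.18]
$$\int (wW)(y)\,\omega^{-1}\xi^{-1}(y)|y|^{\frac12-s}d^\times y=\gamma(s,\pi\otimes\xi)\int W(y)\xi(y)|y|^{s-\frac12}d^\times y.$$
For (1), the vector $\tau_cW^\circ\otimes\omega^{-1}$ is new. Take $W=a(q^c)W^\circ$ and $\xi=1$ to find its normalization.

For (2), put $\upsilon=\omega/\chi$. The vector $\tau_nW^\chi$ is fixed by $n(\mathbf Z_p)$, so its Kirillov function is supported in $\mathbf Z_p$. Taking $W=a(p^n)W^\chi$, $\xi=\chi^{-1}$ and $s\to0$ gives
$$\langle\tau_nW^\chi,(W^\chi)^\vee\rangle=\upsilon(-1)\,\zeta_p(1)\,\gamma(0,\upsilon/\chi)\,\chi(p)^np^{-n/2}.$$
Divide by the value of $\langle W^\circ,\widetilde W^\circ\rangle$ recalled above. In the special case use $\gamma(0,|\cdot|^{-1})=(1-p)\zeta_p(2)$. ∎

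### 2.2. Local components in a family

Let $\ell\ne p$, and let $f=\mathbf f_Q$ have weight $k$. Let $\lambda$ be the unramified character of finite order with $\lambda(\ell)=\ell^{k/2}/\langle\ell\rangle^{1/2}_{\mathbf I}(Q)$. Then $\pi^\flat=\pi_{f,\ell}\otimes\lambda$ has central character independent of $Q$. By the rigidity of automorphic types ([SU, p. 689], [FO, Lemma 2.14]), one of the following holds.

- $\pi^\flat$ is a discrete series independent of $Q$.
- $\pi^\flat=\mu\boxplus\nu$ for all $Q$, and the restrictions of $\mu,\nu$ to $\mathbf Z_\ell^\times$ are independent of $Q$. If these restrictions agree, $\mu(\ell)+\nu(\ell)$ is an Iwasawa function. If they differ, $\mu(\ell)$ and $\nu(\ell)$ are Iwasawa units. In both cases these are Hecke eigenvalues of twists of $\mathbf f$.

Root numbers of representations with finite image are units away from $\ell$ and are Galois equivariant [De]. An unramified twist multiplies a root number by a monomial. Hence the conductors of $\pi^\flat$ and of a product of two such representations are constant, and their root numbers are Iwasawa units.

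For our triple, $\lambda_1\lambda_2\lambda_3\varsigma_\ell$ is independent of $Q$. We alter $\lambda_1$ by this constant so that $\lambda_1\lambda_2\lambda_3=\varsigma_\ell^{-1}$. The $\pi_i^\flat$ are then twists of the $\pi_{i,\ell}$ by unramified characters with product $1$.

### 2.3. Ichino's formula

Let $G=D^\times/\mathbf Q^\times$ for a quaternion algebra $D$, and let $dg=\prod dg_v$ be a Haar measure on $G(\mathbf A)$. Let $I(\phi)$ be the integral of $\phi\in\Pi^D$ over the diagonal $[G]=G(\mathbf Q)\backslash G(\mathbf A)$. Factor the integration pairing of $\Pi^D$ with its contragredient as $\prod_v\mathbf b_v$. Ichino's theorem [Ic, Theorem 1.1, Remark 1.3] says that for pure tensors
$$I(\phi)I(\phi')=\frac{(\pi/6)^2}{2\operatorname{vol}([G])^2}\,\frac{L(\frac12,\Pi)}{L(1,\Pi,\mathrm{Ad})}\prod_v\frac{L(1,\Pi_v,\mathrm{Ad})}{\zeta_v(2)^2L(\frac12,\Pi_v)}\int_{G_v}\mathbf b_v(g\phi_v,\phi_v')\,dg_v .\tag{2.3}$$
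We always take $\phi'=\phi\otimes(\omega_i^{-1})_i$, so that $I(\phi')=I(\phi)$. Put
$$\mathcal J_v(W_1,W_2,W_3)=\frac{\zeta_v(2)}{\zeta_v(1)^3L(\frac12,\Pi_v)}\int_{\mathrm{PGL}_2(\mathbf Q_v)}\prod_i\langle gW_i,W_i^\vee\rangle\,dg .$$
This equals $1$ for unramified data. It is unchanged by simultaneous translation, and by twisting with characters of product $1$. For $D=\mathrm M_2(\mathbf Q)$ the volume of $[G]$ is $\pi/3$, and (2.3) becomes
$$I(\phi)^2=L(\tfrac12,\Pi)\prod_v\mathcal J_v .\tag{2.4}$$

**Definition 2.2.** A *test datum* is a choice of polynomials $P_{i,\ell}\in\mathcal R[V]$ for $i=1,2,3$ and $\ell\mid N^+$. With $W_i^\circ$ the new vector of $\pi_i^\flat$, its normalized integral at $\ell$ is
$$\mathcal I_\ell=\beta_\ell^{-2}\,\mathcal J_\ell\big(P_{1,\ell}W_1^\circ,\ P_{2,\ell}W_2^\circ,\ P_{3,\ell}W_3^\circ\big).$$

Given a test datum, $M$ denotes a fixed large power of $N^+$. Then $[M]\doteq\prod_{\ell\mid N^+}\beta_\ell^{-1}$.

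## 3. The unbalanced $p$-adic triple product $L$-functions

In this section $N^+=N$. Write $\mathbf f=\mathbf f_1$, $f=f_1$ and $k=k_1=k_2+k_3+2m$. Let $\psi_{(p)}$ and $\omega_{(p)}$ be the $p$-parts of $\psi_1$ and of the character of $f$. Let $\breve{\mathbf f}$ be the primitive twist of $\mathbf f$ by $\psi_{(p)}\psi_1^{-1}$. It has tame conductor $N_1$, and $\pi_{\breve f}=\tilde\pi_f\otimes\omega_{(p)}$. By (2.2), $\mathcal N(\breve f)=\mathcal N(f)$.

**Proposition 3.1.** *Suppose that $\mathbf f$ satisfies (CR). For each test datum there is $\mathscr L\in\mathcal R$ such that, on unbalanced points,*
$$\mathscr L(Q)^2\doteq\frac{L(\frac12,\Pi)}{(\sqrt{-1})^{2k}\Omega_{\breve f}^2}\,\mathcal E^{\rm unb}\prod_{\ell\mid N}\mathcal I_\ell .$$

*Proof.* *Construction.* On $\pi^\flat_i$ the operator $V_\ell$ corresponds to an Iwasawa unit times $f_i(z)\mapsto f_i(\ell z)$. So the test datum defines series $\mathbf f_2^\star,\mathbf f_3^\star\in\mathcal R[[\mathsf q]]$. Put
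$$\mathbf H=\mathbf f_2^\star\cdot\sum_{p\nmid j}\psi_{(p)}\boldsymbol\omega^{-a-1}(j)\,\langle j\rangle_1^{1/2}\langle j\rangle_2^{-1/2}\langle j\rangle_3^{-1/2}\,a_j(\mathbf f_3^\star)\,\mathsf q^j ,$$
where the subscripts indicate the three factors of $\mathcal R$. At $Q$ the multiplier of $a_j$ is $\vartheta(j)j^m$, with $\vartheta=\omega_{(p)}\varsigma^{-1}$.

Let $e$ be the ordinary projector and $\delta$ the Maass–Shimura operator. By [H4, p. 330],
$$e\mathbf H_Q=e\,\mathrm{Hol}(H),\qquad H=f_2^\star\cdot\delta^m(f_3^\star\otimes\vartheta),$$
where the twist deletes the coefficients of index divisible by $p$. The form $H$ has the weight and character of $\breve f$.

Put $\varphi^*=(\mathsf j_\infty\tau_n\varphi_f)\otimes\omega_{(p)}^{-1}$, with $\tau_n$ at $p$ and $n$ large. For $\ell\mid N$ we have
$$\int\varphi_{U_\ell H}\,\varphi^*=\ell^{k/2}\int\varphi_H\,V_\ell\varphi^*.$$
Thus $U_\ell$ is adjoint to $\ell^{k/2}\omega_{(p)}(\ell)\lambda_1(\ell)$ times the operator $V_\ell$ of $\pi_1^\flat$, and this scalar is an Iwasawa unit. Let $\mathbf H'$ and $H'$ be obtained from $\mathbf H$ and $H$ by applying the polynomial in the $U_\ell$ that is adjoint to $\prod_\ell P_{1,\ell}$.

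By Hida theory ([H4, §7.3], [H2, §1]), the ordinary $\mathbf I$-adic cusp forms of tame level $M$ with the character of $\breve{\mathbf f}$ form a finite free module. It specializes onto the classical ordinary forms, it is dual to its Hecke algebra, and it carries a trace map $\mathrm{Tr}$ to tame level $N_1$. Let $1_{\breve{\mathbf f}}$ be the idempotent of $\breve{\mathbf f}$. The functional $a_1(\eta_{\breve{\mathbf f}}1_{\breve{\mathbf f}}\mathrm{Tr}(\cdot))$ has values in $\mathbf I$. By duality it is a finite sum $\sum_jc_ja_j(\cdot)$ with $c_j\in\mathbf I$.

Let $\mathscr L$ be a limit point, in the compact ring $\mathcal R$, of the sequence $\sum_jc_j\,a_{jp^{t!}}(\mathbf H')$ as $t\to\infty$. Then
$$\mathscr L(Q)=\eta_{\breve{\mathbf f}}(Q)\,a_1\big(1_{\breve f}\mathrm{Tr}\,e\,\mathrm{Hol}(H')\big).$$

*Interpolation.* Integration against $\varphi^*$ factors through $\mathrm{Hol}$ and through the $\pi_{\breve f}$-component. It is an eigenfunctional for $U_p$, because $\tau_n$ conjugates the transpose of $U_p$ into a scalar multiple of $U_p$. By Lemma 2.1(2) and (2.2),
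$$[N_1p^n]\int\varphi_{\breve f}\,\varphi^*=\pm\,\mathcal N(f)\,(\chi_1(p)p^{1/2})^n\neq0 .$$
So the eigenvalue is $a_p(\breve f)$, and multiplicity one gives
$$\mathscr L(Q)=\pm\frac{\eta_{\breve{\mathbf f}}(Q)\,[Mp^n]}{\mathcal N(f)(\chi_1(p)p^{1/2})^n}\int\varphi_{H'}\,\varphi^* .$$

Since $\vartheta\omega_{(p)}^{-1}=\varsigma^{-1}$, the last integral is $\pm I(\phi)$ for a pure tensor $\phi\in\Pi$. Its components are:

- the test datum at the primes dividing $N$;
- $(\mathsf jW_{k_1},W_{k_2},\delta^mW_{k_3})$ at infinity;
- $(\tau_nW^{\chi_1},W^{\chi_2},W)$ at $p$, where $W(y)=\vartheta_p^{-1}(y)\mathbf 1_{\mathbf Z_p^\times}(y)=\upsilon_1^{-1}(y)\mathbf 1_{\mathbf Z_p^\times}(y)$.

Apply (2.4) with Propositions 5.3(1) and 5.4. The powers of $p$, $\beta_p$ and $\chi_1(p)$ cancel, leaving
$$\mathscr L(Q)^2\doteq(-1)^k\omega_{1,p}(-1)\,\frac{\eta_{\breve{\mathbf f}}(Q)^2}{4^{k+1}\mathcal N(f)^2}\,L(\tfrac12,\Pi)\,\mathcal E^{\rm unb}\prod_\ell\mathcal I_\ell .$$
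The sign $(-1)^k\omega_{1,p}(-1)=\psi_{(p)}(-1)$ is constant, and $(\sqrt{-1})^{2k}(-2\sqrt{-1})^{2k+2}=-4^{k+1}$. ∎

## 4. The balanced $p$-adic triple product $L$-functions

Assume the hypotheses of Theorem B. Let $D$ be the definite quaternion algebra of discriminant $N^-$, with reduced norm $\nu$. Fix splittings at the primes not dividing $N^-$.

Let $\ell\mid N^-$. Prasad's theorem [Pr] says that $\varepsilon(\frac12,\Pi_\ell)=-1$ exactly when the three representations are discrete series and $\Pi_\ell^D$ has an invariant form. As $\ell^2\nmid N$, the $\pi_{i,\ell}$ are unramified special, and $\Pi_\ell^D$ is trivial on the diagonal.

Give $G(\mathbf R)$ and the image of $\mathcal O_{D,\ell}^\times$ volume one. Eichler's mass formula gives $\operatorname{vol}([G])=\frac1{12}\prod_{\ell\mid N^-}(\ell-1)$.

### 4.1. Quaternionic families

Let $L_\kappa$ be the space of homogeneous polynomials of degree $\kappa$ in $X,Y$, with $gP=P((X,Y)g)$. It has a pairing determined by $\langle(\alpha X+\alpha'Y)^\kappa,P\rangle=P(\alpha',-\alpha)$, and $\langle gP,gP'\rangle=(\det g)^\kappa\langle P,P'\rangle$. On any fixed lattice,
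$$a(p^n)P\equiv P(0,1)\,Y^\kappa\pmod{p^n}.\tag{4.1}$$

A *Jacquet–Langlands lift* of $\mathbf f$ is a non-zero ordinary $\mathbf I$-adic form $\mathbf f^D:D^\times\backslash\widehat D^\times\to\mathbf I$ of level $U_1(N^+_{\mathbf f}p^\infty)$, maximal at $N^-$, with the Hecke eigenvalues of $\mathbf f$ away from $N^-$. Write $\psi_{\mathbf I}^{-1}$ for its central character.

We use Hida's control theorem [H3, §§8–9] in the following form. At an arithmetic point of weight $k=\kappa+2$ there is a bounded function $F:D^\times\backslash\widehat D^\times\to L_\kappa(\overline{\mathbf Q}_p)$ with $\mathbf f^D(x)(Q)=F(x)(0,1)$, such that
$$\varphi(x)=|\nu(x)|^{\kappa/2}\,x_\infty^{-1}x_p\,F(x_{\rm fin})\tag{4.2}$$
is a vector-valued automorphic form in $\pi_f^D$, new away from $p$ and ordinary at $p$.

Let $\tau\in\widehat D^\times$ have component $\tau_c$ at each $q^c\,\|\,N^+_{\mathbf f}p^n$. The self-pairing of $\mathbf f^D$ is
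$$\eta_{\mathbf f^D}=\lim_n\ a_p(\mathbf f)^{-n}\sum_x\frac{\mathbf f^D(x\tau)\,\mathbf f^D(x)\,\psi_{\mathbf I}(\nu(x))}{\#\Gamma_x}.\tag{4.3}$$
Here $x$ represents the ideal classes of the Eichler order of level $N_{\mathbf f}^+p^n$, and $\Gamma_x$ is the corresponding unit group modulo $\pm1$.

Let $W\mapsto\varphi_W$ be the equivariant map on $\bigotimes'_{q\nmid N^-}\mathcal W(\pi_{f,q})$ that sends $W^{\chi_f}\otimes\bigotimes_{q\neq p}W^\circ$ to $\varphi$. With $\omega$ the central character of $\pi_f$, define a number $C$ by
$$\int_{[G]}\langle\varphi_W(x),\varphi_{W'}(x)\rangle\,\omega^{-1}(\nu(x))\,dx=C\cdot L(1,\pi_f,\mathrm{Ad})\prod_{q\nmid N^-}B_q(W_q,W_q'^\vee).\tag{4.4}$$
Suppose that all $W$ and $\varphi_W$ are twisted by a finite order character $\xi$ unramified at $N^-$. Then $B_q$ is multiplied by $\xi_q(-1)$, so
$$C\ \text{ is multiplied by }\ \xi_\infty(-1).\tag{4.5}$$

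**Lemma 4.1.** *We have $C=2N^-(\sqrt{-1})^{-k-1}\,\Omega_{f^D}^{-1}$.*

*Proof.* By (4.2), for $x\in\widehat D^\times$,
$$\langle\varphi(x\tau),\varphi(x)\rangle\,\omega^{-1}(\nu(x))=(N^+_{\mathbf f}p^n)^{-\kappa/2}\,\psi_{\mathbf I}(\nu(x))(Q)\,\langle\tau_nF(x\tau),F(x)\rangle .$$
By (4.1), the last pairing is $(-1)^k\mathbf f^D(x\tau)\mathbf f^D(x)(Q)+O(p^n)$, uniformly in $x$.

Sum over $x$ with weights $1/\#\Gamma_x$, which are $p$-adic units since $p>3$. The left side becomes $[N_{\mathbf f}^+p^n]$ times an integral (4.4), which Lemma 2.1 evaluates. Use (2.2), the value $b_\ell=\ell$ for $\ell\mid N^-$, and $\prod_q\omega_q(-1)=(-1)^k$. The $n$-th term of (4.3) then specializes to
$$C\cdot2^k\mathcal N(f)\,\varepsilon^+(f)/N^-+O(p^n).$$
This proves the lemma. It also shows that all limit points of (4.3) coincide. ∎

### 4.2. The trilinear period

Let $Q$ be balanced. Put $\kappa_i=k_i-2$, $\kappa_i^*=r-\kappa_i\geq 0$ and $[ij]=X_iY_j-X_jY_i$. The invariant vector in $L_{\kappa_1}\otimes L_{\kappa_2}\otimes L_{\kappa_3}$ is $\mathbf P=[23]^{\kappa_1^*}[31]^{\kappa_2^*}[12]^{\kappa_3^*}$. Its norm is
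$$\langle\mathbf P,\mathbf P\rangle=(r+1)!\prod_i\frac{\kappa_i^*!}{\kappa_i!}.\tag{4.6}$$

We recall Bargmann's proof [Ba]. Since $w\mathbf P=\mathbf P$, the number $\langle\mathbf P,\mathbf P\rangle\prod\kappa_i!$ is the squared norm of $\mathbf P$ for the Gaussian measure on $\mathbf C^6$. The squared norm of $\exp(t_1[23]+t_2[31]+t_3[12])$ is invariant under $\mathrm{SU}(3)$ acting on $t$. Taking $t_1=t_2=0$ shows that it equals $(1-|t|^2)^{-2}$. Comparing coefficients gives (4.6).

Let $\varphi_i$ and $C_i$ be attached to $\mathbf f_i^D$. For factorizable $W_i$ put
$$\phi(x_1,x_2,x_3)=\varsigma^{-1}(\nu(x_1))\,\big\langle\textstyle\bigotimes_i\varphi_{i,W_i}(x_i),\mathbf P\big\rangle .$$
We insert this into (2.3). The contributions are as follows.

- The leading constant is $2\pi^2\prod_{\ell\mid N^-}(\ell-1)^{-2}$.
- At $\ell\mid N^-$ we have $\operatorname{vol}(G_\ell)=2$, $L(1,\Pi_\ell,\mathrm{Ad})=\zeta_\ell(2)^3$ and $L(\frac12,\Pi_\ell)=\zeta_\ell(1)^2\zeta_\ell(2)$. The local factor is $2(1-\ell^{-1})^2$.
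- At infinity, Schur orthogonality gives $\langle\mathbf P,\mathbf P\rangle/\prod(\kappa_i+1)$. Moreover $L(1,\Pi_\infty,\mathrm{Ad})=\pi^{-3}\prod\Gamma_{\mathbf C}(k_i)$ and $L(\frac12,\Pi_\infty)=\Gamma_{\mathbf C}(r+2)\prod\Gamma_{\mathbf C}(\kappa_i^*+1)$. By (4.6) the local factor is $1/4\pi^2$.

With (4.4) and (4.5) we obtain
$$I(\phi)^2=\frac{2^{\#\Sigma^--1}}{(N^-)^2}\,\varsigma_p(-1)\,C_1C_2C_3\,L(\tfrac12,\Pi)\prod_{q\nmid N^-}\mathcal J_q .\tag{4.7}$$

**Proposition 4.2.** *For each test datum there is $\Theta\in\mathcal R$ such that, on balanced points,*
$$\Theta(Q)^2\doteq\frac{L(\frac12,\Pi)}{(\sqrt{-1})^{k_1+k_2+k_3-1}\prod_i\Omega_{f_i^D}}\,\mathcal E^{\rm bal}\prod_{\ell\mid N^+}\mathcal I_\ell .$$

*Proof.* By (4.2), the operator $V_\ell$ of $\pi_i^\flat$ is an Iwasawa unit times right translation of $\mathbf f_i^D$ by $a(\ell^{-1})$. So the test datum defines $\mathcal R$-valued forms $\mathbf f_i^\star$, with associated functions $F_i^\star$ at $Q$.

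The character $z\mapsto\varsigma^{-1}(z)|z|^rz_p^r$ of $\widehat{\mathbf Q}^\times/\mathbf Q_{>0}$ is the specialization of an $\mathcal R^\times$-valued character $\mathcal X$. Indeed, on $\widehat{\mathbf Z}^\times$ it equals $\boldsymbol\omega^a(z_p)\langle z_p\rangle^{-3}\prod_i\langle z_p\rangle_i^{1/2}$. At $p$ put
$$u=\begin{pmatrix}0&1\\-1&1\end{pmatrix},\qquad g_i=u^{i-1}a(p^n).$$
Let $X_n$ be any set of representatives for $D^\times\backslash\widehat D^\times/\widehat{\mathbf Q}^\times U_0(M)K(p^n)$. Here $K(p^n)$ is the principal congruence subgroup at $p$, and the level is maximal at $N^-$. Define
$$\Theta_n=\prod_ia_p(\mathbf f_i)^{-n}\sum_{x\in X_n}\mathcal X(\nu(x))\prod_i\mathbf f_i^\star(xg_i)\ \in\mathcal R ,$$
and let $\Theta$ be a limit point of this sequence. It suffices to compute $\lim\Theta_n(Q)^2$.

Let $\phi$ be as above, with the test datum at $N^+$ and the vectors $g_iW^{\chi_{f_i}}$ at $p$. For large $n$ its diagonal restriction is invariant under $U_0(M)K(p^n)$. The stabilizers are trivial, because $K(p^n)$ is torsion-free modulo scalars. Hence
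$$\sum_{x\in X_n}\phi(x,x,x)=[M]\,p^{3n}\zeta_p(2)^{-1}\,I(\phi).$$
By (4.2) and (4.1),
$$p^{nr}\phi(x,x,x)=\mathcal X(\nu(x))(Q)\,\big\langle\textstyle\bigotimes_ig_iF_i^\star(xg_i),\mathbf P\big\rangle=\pm\,\mathcal X(\nu(x))\prod_i\mathbf f_i^\star(xg_i)(Q)+O(p^n).$$
The sign is $\langle Y^{\kappa_1}\otimes(X+Y)^{\kappa_2}\otimes X^{\kappa_3},\mathbf P\rangle=\pm1$. Neither it nor the implied constant depends on $x$ or $n$. Therefore
$$\Theta_n(Q)=\pm[M]\,p^{n(r+3)}\zeta_p(2)^{-1}\prod_ia_p(f_i)^{-n}\cdot I(\phi)+O(p^n).$$

Square this, and use (4.7) and Proposition 5.3(2). Everything depending on $n$ cancels, since $(\chi_1\chi_2\chi_3)(p)^2=p^{-2r-3}\prod a_p(f_i)^2$. The two signs $\varsigma_p(-1)$ also cancel. We get
$$\Theta(Q)^2\doteq C_1C_2C_3\,L(\tfrac12,\Pi)\,\mathcal E^{\rm bal}\prod_\ell\mathcal I_\ell,$$
and Lemma 4.1 finishes the proof. ∎

## 5. The calculation of local zeta integrals (I)

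### 5.1. The basic identity

In this subsection $\pi_1,\pi_2,\pi_3$ are tempered representations of $\mathrm{GL}_2(\mathbf Q_q)$ with $\omega_1\omega_2\omega_3=1$. We drop the subscript $q$ and assume:

**(H)** Either $\pi_3=\chi\boxplus\upsilon$, or all three are discrete series and $\pi_3=\chi|\cdot|^{-1/2}\mathrm{St}$. In the second case put $\upsilon=\chi|\cdot|^{-1}$.

Let $I(\upsilon,\chi)$ be the normalized induced representation. The Jacquet integral $h\mapsto W_h$ maps it onto $\mathcal W(\pi_3)$, and
$$W_h(y)=\chi(y)|y|^{1/2}\int h(wn(x))\,\boldsymbol\psi(-xy)\,dx .\tag{5.1}$$
Put
$$\Psi(W_1,W_2,h)=\int_{n(\mathbf Q_q)\backslash\mathrm{PGL}_2}W_1(g)W_2(\mathsf jg)h(g)\,dg,$$
$$Z(W_1,W_2,\upsilon)=\int W_1(y)W_2(-y)\upsilon(y)|y|^{-1/2}d^\times y .$$
Both converge absolutely. Indeed $W_i(y)\ll|y|^{1/2-\epsilon}$ in general, and $W_i(y)\ll|y|$ for discrete series.

For large $n$, let $h_n$ be the section supported on the big cell with $h_n(\bar n(b))=\mathbf 1_{q^n\mathbf Z_q}(b)$. If $\bar n(q^n\mathbf Z_q)$ fixes $W_1$ and $W_2$, then
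$$\Psi(W_1,W_2,h_n)=\beta q^{-n}Z(W_1,W_2,\upsilon).\tag{5.2}$$

Let $h^*\in I(\chi,\upsilon)$ be the section with the same Whittaker function as $h$. Jacquet's functional equation [Ja, §14] reads
$$\Psi(W_1,W_2,h^*)=\omega_2(-1)\,\gamma(\tfrac12,\pi_1\times\pi_2\otimes\upsilon)\,\Psi(W_1,W_2,h).\tag{5.3}$$
To obtain this form, write $h$ as the Godement section of a Schwartz function $\Phi$ with $\Phi(0)=0$. The section of $\widehat\Phi(x,y)=\iint\Phi(x',y')\boldsymbol\psi(yx'-xy')\,dx'dy'$ is then $h^*$. This is because the partial Fourier transforms of $\Phi$ and $\widehat\Phi$ in the second variable differ only by exchanging the arguments.

**Proposition 5.1.** *For all $W_1,W_2$ and $h\in I(\upsilon,\chi)$,*
$$L(\tfrac12,\Pi)\,\mathcal J(W_1,W_2,W_h)=\omega_3(-1)\,\gamma(\tfrac12,\pi_1\times\pi_2\otimes\upsilon)\,\Psi(W_1,W_2,h)^2 .$$

*Proof.* For $h'\in I(\upsilon^{-1},\chi^{-1})$ let $(h,h')=\int h(\bar n(b))h'(\bar n(b))\,db$ be the invariant pairing. For $W_i'\in\mathcal W(\tilde\pi_i)$ put $m(g)=\langle gW_1,W_1'\rangle\langle gW_2,W_2'\rangle$. We claim that
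$$\int m(g)\,(gh,h')\,dg=\upsilon(-1)\,\zeta(1)\beta^{-1}\,\Psi(W_1,W_2,h)\,\Psi(W_1',W_2',h').\tag{5.4}$$

The double integral on the left converges absolutely. In the first case of (H), it is dominated by the integral of the cube of Harish-Chandra's function $\Xi$. In the second case, $h$ is bounded and $m$ is integrable.

Both sides of (5.4) are invariant under $K$ acting on the unprimed data, and separately under $K$ acting on the primed data. Every section is a linear combination of $K$-translates of $h_n$, for any large $n$. So we may take $h=h_n$ and $h'=h'_n$, with all four Whittaker functions fixed by $\bar n(q^n\mathbf Z_q)$. The left side is then
$$q^{-n}\int m(g)h_n(g)\,dg=\beta q^{-2n}\iint m(n(x)a(y))\,\upsilon(y)|y|^{-1/2}\,dx\,d^\times y .$$

As a function of $x$, $\langle n(x)a(y)W_i,W_i'\rangle$ is the Fourier transform of the square-integrable function $t\mapsto\zeta(1)W_i(ty)W_i'(-t)|t|^{-1}$. By Plancherel's formula,
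$$\int m(n(x)a(y))\,dx=\zeta(1)\int W_1(ty)W_2(-ty)\,W_1'(-t)W_2'(t)\,|t|^{-1}d^\times t .$$
Substituting $y\mapsto y/t$ separates the variables and gives
$$\beta q^{-2n}\zeta(1)\,\upsilon(-1)\,Z(W_1,W_2,\upsilon)\,Z(W_1',W_2',\upsilon^{-1}).$$
By (5.2) this proves (5.4).

Next, whenever $W_{h'}\in\mathcal W(\tilde\pi_3)$,
$$\langle W_h,W_{h'}\rangle=\chi(-1)\,\zeta(1)\,(h,h').$$
This follows from (5.1) and Plancherel's formula when $x\mapsto h(wn(x))$ has compact support, and in general by invariance.

Finally take $W_i'=W_i^\vee$ and $h'=h^*\otimes\omega_3^{-1}$. Then $W_{h'}=W_h^\vee$ and $\Psi(W_1',W_2',h')=\omega_2(-1)\Psi(W_1,W_2,h^*)$. Now apply (5.3). ∎

**Corollary 5.2.** *For large $n$, $\tau_nW^\chi$ is the Whittaker function of $\chi(q)^nq^{n/2}h_n$. If $\bar n(q^n\mathbf Z_q)$ fixes $W_1$ and $W_2$, then*
$$\mathcal J(W_1,W_2,\tau_nW^\chi)=\omega_3(-1)\,\beta^2\Big(\frac{\chi(q)^2}{q}\Big)^{n}\,\frac{\gamma(\frac12,\pi_1\times\pi_2\otimes\upsilon)}{L(\frac12,\Pi)}\,Z(W_1,W_2,\upsilon)^2 .$$

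*Proof.* By (5.1), $W^\chi=W_h$ for the section $h$ that vanishes at $1$ and has $h(wn(x))=\mathbf 1_{\mathbf Z_q}(x)$. The identity $\bar n(b)\tau_n=\operatorname{diag}(1,q^n)\,w\,n(-b/q^n)$ gives the first assertion. The second follows from (5.2) and Proposition 5.1. ∎

The parameters of $\pi_1\times\pi_2\otimes\upsilon$ and $\pi_1\times\pi_2\otimes\chi$ are dual to each other, and their determinants are squares. Hence
$$\gamma(\tfrac12,\pi_1\times\pi_2\otimes\upsilon)=\gamma(\tfrac12,\pi_1\times\pi_2\otimes\chi)^{-1}.\tag{5.5}$$

### 5.2. The $p$-adic zeta integrals

We return to the local components at $p$ of our triple.

**Proposition 5.3.** *Let $n$ be large.*

1. *If $Q$ is unbalanced and $W(y)=\upsilon_1^{-1}(y)\mathbf 1_{\mathbf Z_p^\times}(y)$, then*
$$\mathcal J_p(\tau_nW^{\chi_1},W^{\chi_2},W)=\omega_{1,p}(-1)\,\beta_p^2\,p^{-n}\chi_1(p)^{2n}\,\mathcal E^{\rm unb}.$$
2. *With $g_i$ as in §4.2,*
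$$\mathcal J_p(g_1W^{\chi_1},g_2W^{\chi_2},g_3W^{\chi_3})=\varsigma_p(-1)\,\zeta_p(2)^2\,p^{-3n}(\chi_1\chi_2\chi_3)(p)^{2n}\,\mathcal E^{\rm bal}.$$

*Proof.* (1) An ordinary form can be special at $p$ only in weight two, so $\pi_{1,p}$ is a principal series. Apply Corollary 5.2 and (5.5) with $\pi_{1,p}$ in the third place. Here $Z=\pm1$.

(2) Since $u^3=-1$, the assertion is invariant under cyclic permutation of the indices. So we may assume (H).

The vector $a(p^n)W^{\chi_i}$ is fixed by $\bar n(\mathbf Z_p)$ and by $K(p^n)$. As $u=n(1)\bar n(-1)$ and $u^2=w\bar n(-1)$, our three vectors are
$$a(p^n)W^{\chi_1},\qquad n(1)a(p^n)W^{\chi_2},\qquad \tau_nW^{\chi_3},$$
and Corollary 5.2 applies. Put $\xi=\chi_1\chi_2\upsilon_3$. Tate's functional equation gives
$$Z=\pm\Big(\frac{\chi_1\chi_2(p)}p\Big)^n\int_{p^{-n}\mathbf Z_p}\boldsymbol\psi(-y)\,\xi(y)|y|^{1/2}d^\times y=\pm\Big(\frac{\chi_1\chi_2(p)}p\Big)^n\frac{\zeta_p(1)}{\gamma(\frac12,\xi)} .$$

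By (5.5), it remains to compare $\gamma(s,\pi_1\times\pi_2\otimes\chi_3)\gamma(s,\xi)^2$ with the product of four $\gamma$-factors in §1.2. Their ratio is $\gamma(s,\xi)\gamma(s,\xi^{-1})$, which is finite and non-zero at $s=\frac12$. Its value there is $\xi(-1)$, unless $\xi=|\cdot|^{1/2}$; in that case both sides of (2) vanish. Finally $\omega_3\xi(-1)=\chi_1\chi_2\chi_3(-1)=\varsigma_p(-1)$. ∎

### 5.3. The archimedean zeta integral

The next formula is known [CC, §4]. We include a short derivation.

**Proposition 5.4.** *If $k_1=k_2+k_3+2m$, then $\mathcal J_\infty(\mathsf jW_{k_1},W_{k_2},\delta^mW_{k_3})=(-1)^{k_1}4^{-k_1-1}$.*

*Proof.* The Kirillov functions are real and supported on half-lines, so only $\det g<0$ contributes. The integral is therefore $(-1)^{k_1}$ times the integral over $\mathrm{PSL}_2(\mathbf R)$ of the three Hermitian matrix coefficients.

By Schur orthogonality the latter equals $\frac{4\pi}{k_1-1}\|W_{k_1}\|^2\|v\|^2$. Here $v$ is the projection of $W_{k_2}\otimes\delta^mW_{k_3}$ to the line of lowest weight vectors of weight $k_1$.

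Put $E=4\pi\delta$. Then $\|W_k\|^2=(4\pi)^{-k}\Gamma(k)$ and $\|E^jW_k\|^2=j!\,(k)_j\|W_k\|^2$. The lowest weight line is spanned by
$$\sum_j(-1)^j\frac{E^jW_{k_2}\otimes E^{m-j}W_{k_3}}{j!\,(k_2)_j\,(m-j)!\,(k_3)_{m-j}} .$$
Vandermonde's identity computes the norm of this vector and gives
$$\|v\|^2=(4\pi)^{-2m}\,\frac{m!\,(k_2)_m(k_3)_m}{(k_1-m-1)_m}\,\|W_{k_2}\|^2\|W_{k_3}\|^2 .$$
Now divide by $\pi L(\frac12,\Pi_\infty)=\pi\,\Gamma_{\mathbf C}(k_1-m-1)\Gamma_{\mathbf C}(k_2+m)\Gamma_{\mathbf C}(k_3+m)\Gamma_{\mathbf C}(m+1)$. ∎

## 6. The calculation of local zeta integrals (II)

Fix $\ell\mid N^+$ with $\ell\notin\Sigma^-$, and write $\pi_i$ for $\pi_i^\flat$. We call the triple *adapted* at $\ell$ if, after reordering, the following hold.

- **(a)** Either $\pi_3=\chi\boxplus\upsilon$ with $\upsilon$ unramified, or all three are discrete series and $\pi_3$ is unramified special.
- **(b)** If neither $\pi_1$ nor $\pi_2$ is supercuspidal and $L(s,\pi_1\times\pi_2)\neq1$, then $L(s,\pi_1)\ne1$ and $L(s,\pi_2)\ne1$.

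Assume this. Then $\pi_1$ and $\pi_2$ are not both unramified, since otherwise (a) would force $\ell\nmid N$. Put
$$L(s)=L(s,\pi_1\times\pi_2),\qquad Z(s)=\int W_1^\circ(y)W_2^\circ(-y)|y|^{s-1}d^\times y,\qquad R(s)=Z(s)/L(s).$$

**Lemma 6.1.** *If $(\pi_1,\pi_2)$ is an exceptional pair, then $R(s)=1-\omega_1\omega_2(\ell)\ell^{-2s}$. Otherwise $R(s)=1$ or $R(s)=1-b\ell^{-s}$ with $|b|=1$. If $\omega_1\omega_2$ is ramified, then $R=1$.*

*Proof.* Let $\sigma_i$ be the parameter of $\pi_i$. A superscript $0$ denotes the subspace fixed by inertia and killed by monodromy. The values $W_i^\circ(\ell^j)\ell^{j/2}$ are the coefficients of $L(s,\pi_i)$, and one of the $\sigma_i^0$ has dimension at most one. Hence $Z(s)$ is the Euler factor of $\sigma_1^0\otimes\sigma_2^0$, and
$$R(s)=\det\big(1-\ell^{-s}\mathrm{Frob}\ \big|\ (\sigma_1\otimes\sigma_2)^0/(\sigma_1^0\otimes\sigma_2^0)\big).$$

If one representation is supercuspidal, then $R=1/L$. By Schur's lemma, its zeros correspond to the unramified twists carrying $\pi_1$ to $\tilde\pi_2$ [GJ, §1]. There are at most two such twists, and two occur exactly for an exceptional pair.

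Otherwise we may assume $L\ne1$. By (b), each $\sigma_i$ is then either unramified special or equal to $1\oplus\xi_i$ on inertia. The quotient above vanishes unless both are special or $\xi_1\xi_2=1\ne\xi_1$. In these two cases it is a line on which Frobenius has absolute value one, and $\omega_1\omega_2$ is unramified. ∎

**Proposition 6.2.** *There is $P\in\mathcal R[V]$ such that the test datum $(1,1,P)$ has $\mathcal I_\ell\doteq(1+\ell^{-1})^2$ if $\pi_3$ is unramified and $(\pi_1,\pi_2)$ is exceptional, and $\mathcal I_\ell\doteq1$ otherwise.*

*Proof.* Fix a large $n$. By §2.2 it can be chosen independently of $Q$.

**Suppose that $\pi_3$ is ramified,** with conductor exponent $c$. Then $W^\chi=\widetilde W_3^\circ\otimes\omega_3$, so $\tau_nW^\chi\doteq V^{n-c}W_3^\circ$ by Lemma 2.1(1). Take $P=V^{n-c}$. Corollary 5.2 gives
$$\mathcal I_\ell\doteq\gamma(\tfrac12,\pi_1\times\pi_2\otimes\upsilon)\,Z(W_1^\circ,W_2^\circ,\upsilon)^2\big/L(\tfrac12,\Pi_\ell).$$

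If $\pi_3$ is a principal series, then $\omega_1\omega_2$ is ramified and $R=1$. So $Z=L(\frac12,\pi_1\times\pi_2\otimes\upsilon)$, and the right side is $\varepsilon(\frac12,\pi_1\times\pi_2\otimes\upsilon)\doteq1$.

If $\pi_3$ is special, a constant unramified twist reduces us to $\pi_3=\mathrm{St}$. We then have
$$L(\tfrac12,\Pi_\ell)=L(1)Z(0).$$
Indeed, if $\pi_1$ or $\pi_2$ is supercuspidal, then $Z=1$ and the left side is $L(1)$. If both are special, with twisting characters of product $\mu$, both sides equal $L(1,\mu)^2L(2,\mu)$.

Hence $\mathcal I_\ell\doteq\varepsilon(0,\pi_1\times\pi_2)R(0)$. Since $\omega_1\omega_2=1$, the proof of Lemma 6.1 shows that $R(0)\in\{1,2\}$ unless $\pi_1\simeq\tilde\pi_2$. In that case the transfer of $\Pi_\ell$ to the division algebra has an invariant form, so $\ell\in\Sigma^-$ by [Pr], which we have excluded. Thus $\mathcal I_\ell\doteq1$.

**Suppose that $\pi_3$ is unramified.** After a constant unramified twist, $\omega_3=1$. Put $x=\upsilon(\ell)=\chi(\ell)^{-1}$, and for the moment let $x$ vary on the unit circle. Let
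$$\rho(x)=1+\rho_1x+\rho_2x^2$$
be the value of $R$ at $\ell^{-s}=\ell^{-1/2}x$. By Lemma 6.1, $\rho$ has no zero on the circle. Moreover $\rho_2=-\ell^{-1}$ for an exceptional pair, and $\rho_2=0$ otherwise.

Let $h\in I(\upsilon,\chi)$ be the section with $W_h=W_3^\circ$, and define
$$z_n(x)=\frac{\ell^{n/2}\,\Psi(W_1^\circ,W_2^\circ,V^nh)}{\beta_\ell\,L(\frac12,\pi_1\times\pi_2\otimes\upsilon)} .$$
This is continuous in $x$. From $W^\chi=(1-x\ell^{-1/2}V)W_3^\circ$ we get $\tau_nW^\chi=(V^n-x\ell^{-1/2}V^{n-1})W_3^\circ$. So Corollary 5.2 and (5.2) give
$$z_n-x\,z_{n-1}=x^{-n}\rho(x).\tag{6.1}$$

Let $d$ be the conductor exponent of $\pi_1\times\pi_2$, and put $\varepsilon_0=\omega_2(-1)\varepsilon(\frac12,\pi_1\times\pi_2)$. Equation (5.3) says that $z_n(x^{-1})=\varepsilon_0x^dz_n(x)$. Replacing $x$ by $x^{-1}$ in (6.1) therefore gives
$$z_n-x^{-1}z_{n-1}=\varepsilon_0^{-1}x^{n-d}\rho(x^{-1}).\tag{6.2}$$

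At $x=\pm1$ the left sides of (6.1) and (6.2) agree, and $\rho(\pm1)\neq0$. Hence $\varepsilon_0=1$ and $d$ is even. Subtracting the two equations, we find
$$z_{n-1}=-x^{-d/2}\,\Delta_{d/2-n},\qquad\text{where}\quad\Delta_j=\frac{x^j\rho(x)-x^{-j}\rho(x^{-1})}{x-x^{-1}} .$$
The $\Delta_j$ are defined for all $j\in\mathbf Z$, and
$$\Delta_{j+1}+\Delta_{j-1}=(x+x^{-1})\Delta_j,\qquad \Delta_{-1}=\rho_2-1 .$$

By the recursion, $\Delta_{-1}=A\,\Delta_{d/2-n}+B\,\Delta_{d/2-n-1}$ with $A,B\in\mathbf Z[x+x^{-1}]$ depending only on $n$ and $d$. In the family, $x+x^{-1}$ is an Iwasawa function. So
$$P=A\,\ell^{(n-1)/2}V^{n-1}+B\,\ell^{n/2}V^n$$
lies in $\mathcal R[V]$. Proposition 5.1 now gives
$$\mathcal I_\ell=\varepsilon(\tfrac12,\pi_1\times\pi_2\otimes\upsilon)\,(Az_{n-1}+Bz_n)^2=\omega_2(-1)\,x^d\cdot x^{-d}\Delta_{-1}^2=\omega_2(-1)(1-\rho_2)^2 .\qquad∎$$

## 7. The interpolation formulae

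### 7.1. Proof of the main results

We twist the $\mathbf f_i$ by Dirichlet characters of product $1$, one prime $\ell\mid N^+$ at a time.

First choose the representation to be put in the third place. Take a principal series if there is one, and take $\pi_{f_1,\ell}$ if it is unramified. If there is no principal series, (sf) provides an unramified special representation. If (a) fails, twist this representation so that (a) holds, and compensate on one of the others. Then twist the remaining two by opposite characters so that (b) holds. By §2.2 these choices do not depend on $Q$.

The new triple $(\mathbf f_i')$ is adapted at each prime of its level outside $\Sigma^-$. The $L$-value, the factors $\mathcal E^\bullet$, the set $\Sigma^-$ and hypothesis (CR) are unchanged. If two components at $\ell$ are supercuspidal, then (sf) shows that no twist is made at $\ell$. So the exceptional primes of Proposition 6.2 are exactly those of $\Sigma_{\rm exc}$. Finally, every prime dividing the tame conductor $N_1'$ of $\mathbf f_1'$ divides $N_1$. Hence $\phi(N_1)/\phi(N_1')\in\mathbf Z_p$, where $\phi$ is now Euler's function.

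Apply Propositions 3.1 and 4.2 to $(\mathbf f_i')$, with the test datum of Proposition 6.2. By Proposition 7.1 below,
$$\Omega_{\breve f_1'}\doteq\frac{\phi(N_1)}{\phi(N_1')}\,\Omega_{f_1},$$
and the lifts of the $\mathbf f_i'$ can be chosen to have the same Gross periods as the $\mathbf f_i^D$, up to constant signs. So the squares of $\frac{\phi(N_1)}{\phi(N_1')}\mathscr L$ and of $\Theta$ satisfy Theorems A and B up to an Iwasawa unit. Dividing by a square root of that unit completes the proof. ∎

### 7.2. The comparison of periods under twisting

**Proposition 7.1.** *Let $\mathbf f$ satisfy (CR), and let $\mathbf f'$ be its primitive twist by a character $\xi$ of conductor prime to $p$.*

1. *We have $\phi(N_{\mathbf f'})\,\Omega_{f'}\doteq\phi(N_{\mathbf f})\,\Omega_f$.*
2. *In the setting of §4, suppose that $\xi$ is unramified at $N^-$. For every lift $\mathbf f^D$ there is a lift $\mathbf f'^D$ with $\Omega^{-1}_{f'^D}=\xi(-1)\,\Omega^{-1}_{f^D}$ at all arithmetic points.*

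The Euler functions in (1) appear because the congruence ideal is taken at level $\Gamma_1$, while the Petersson norm is taken at level $\Gamma_0$.

*Proof.* We may assume that $\xi$ has $\ell$-power conductor. Any two such twists can be compared with a third, highly ramified one, obtained from a character of $\ell$-power order. So we may also assume $L(s,\pi_{f',\ell})=1$, provided that we prove (2) in both directions.

*Ihara's lemma.* For a tame level $U$, let $X_n(U)$ be the compact modular curve of level $U\cdot U_1(p^n)$ in case (1), and the corresponding finite set for $D^\times$ in case (2). Let $\mathsf d\in\{1,0\}$ be its dimension. Put
$$H_*(U)=\varprojlim_n\,eH_{\mathsf d}(X_n(U),\mathcal O)\otimes_\Lambda\mathbf I,\qquad H^*(U)=\operatorname{Hom}_{\mathbf I}(H_*(U),\mathbf I).$$
Localize these at the maximal ideal of the good Hecke operators attached to $\mathbf f$. They are finite free over $\mathbf I$, and at weight two points they specialize to ordinary homology and cohomology [H1, H3]. In case (2), $H^*(U)$ is the module of $\mathbf I$-adic forms.

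Let $H(U)$ be either module. Let $H$ be the direct limit over the level at $\ell$, under transfer or pull-back. It is a smooth representation of $\mathrm{GL}_2(\mathbf Q_\ell)$.

Since the residual representation is irreducible, Ihara's lemma says that no non-zero element of $H(U)/\mathfrak m_{\mathbf I}$ becomes $\mathrm{SL}_2(\mathbf Q_\ell)$-invariant in the limit. For curves this is [Ri, Theorem 4.1]; see [MS, Proposition 1.2] for this form, and use Poincaré duality for homology. For finite sets it follows from strong approximation.

A smooth vector fixed by all $n(b)$ is fixed by $\mathrm{SL}_2(\mathbf Q_\ell)$. So, for suitable $b_1,\dots,b_t$, the map $x\mapsto((n(b_j)-1)x)_j$ on $H(U)$ is injective modulo $\mathfrak m_{\mathbf I}$. It is therefore split injective. With $\mathcal K=\operatorname{Frac}\mathbf I$, we conclude:

$(*)$ *If $x\in H(U)\otimes\mathcal K$ and $(n(b)-1)x\in H$ for all $b\in\mathbf Q_\ell$, then $x\in H(U)$.*

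*Twisting eigenvectors.* Let $\theta_\xi$ be the average of the operators $n(b)$ that multiplies Kirillov functions by $\xi_\ell^{-1}\mathbf 1_{\mathbf Z_\ell^\times}$. Its coefficients lie in $\mathcal O[\mu_{\ell^\infty}]$, and $\theta_{\xi^{-1}}\theta_\xi=\theta_1$. Put $x'=(\theta_\xi x)\otimes\xi$, using $\xi^{-1}$ on homology.

On Whittaker models, $x\mapsto x'$ sends the normalized new vector to the normalized new vector $\mathbf 1_{\mathbf Z_\ell^\times}$ of the twist. Weight two points are dense. So $x\mapsto x'$ maps the $\mathbf f$-eigenspace of level $U_1(N_{\mathbf f})$ to the $\mathbf f'$-eigenspace of level $U_1(N_{\mathbf f'})$. Both have dimension $\mathsf d+1$ over $\mathcal K$.

We claim that $x$ is integral if and only if $x'$ is. One direction is clear. Suppose that $x'$ is integral, so that $\theta_1x$ is integral. We have $\theta_1x=x-\ell^{-1}VU_\ell x$, and $x$ is an eigenvector of $U_\ell$ or of $T_\ell$. Thus $\theta_1x=(1-VS)x$ for some $S\in\mathbf I[V]$. For every $J$,
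$$x=(1+VS+\dots+(VS)^{J-1})\,\theta_1x+V^JS^Jx .$$
The first term is integral, and the second is fixed by $n(\ell^{-J}\mathbf Z_\ell)$. By $(*)$, $x$ is integral.

Applying the claim to all multiples of $x$ shows that $x\mapsto x'$ is injective. It is therefore an isomorphism between the integral eigenspaces.

*Proof of (2).* This isomorphism matches the lifts of $\mathbf f$ with those of $\mathbf f'$. At each arithmetic point, the map $W\mapsto\varphi_W$ of §4.1 for $x'$ is the twist by $\xi$ of the map for $x$. Now apply (4.5) and Lemma 4.1.

*Proof of (1).* Let $\mathbf T$ be the local component at $\mathbf f$ of the Hecke algebra of level $U_1(N_{\mathbf f})$, and let $\lambda_{\mathbf f}:\mathbf T\to\mathbf I$ be the character of $\mathbf f$. Under (CR), the corresponding component of $H^*$ is free of rank two over $\mathbf T$ [Wi, Theorem 2.1 and its corollaries].

The two integral eigenspaces are thus $\operatorname{Ann}(\ker\lambda_{\mathbf f})^2\subset H^*$ and $(\mathbf I\lambda_{\mathbf f})^2\subset H_*$. The values $\langle x,y\rangle$ of the pairing between them generate $\lambda_{\mathbf f}(\operatorname{Ann}\ker\lambda_{\mathbf f})$, which is by definition $(\eta_{\mathbf f})$. The same holds for $\mathbf f'$.

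At a weight two point, the pairing at level $U$ is the index of $U$ times a fixed $\mathrm{GL}_2(\mathbf Q_\ell)$-invariant pairing. So, up to a constant unit,
$$\langle x',y'\rangle=E\,\langle x,y\rangle,\qquad E=\frac{\phi(N_{\mathbf f'})[N_{\mathbf f'}]}{\phi(N_{\mathbf f})[N_{\mathbf f}]}\cdot\langle W^\circ,\widetilde W^\circ\rangle^{-1},$$
where $W^\circ$ is the new vector of $\pi_{f,\ell}$.

By §§2.1–2.2, $E$ is given by an element of $\mathbf I[1/p]$. By density the identity holds in $\mathcal K$, and hence $(\eta_{\mathbf f'})=E\cdot(\eta_{\mathbf f})$. On the other hand, (2.2) shows that at every arithmetic point
$$E(Q)=\frac{\phi(N_{\mathbf f'})\,\|f'^\circ\|^2}{\phi(N_{\mathbf f})\,\|f^\circ\|^2}.$$
Since $\mathcal E_p(f',\mathrm{Ad})=\mathcal E_p(f,\mathrm{Ad})$, this proves (1). ∎

## References

- [Ba] V. Bargmann, *On the representations of the rotation group*, Rev. Mod. Phys. 34 (1962).
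- [CC] S.-Y. Chen and Y. Cheng, *On Deligne's conjecture for central values of certain automorphic $L$-functions on $\mathrm{GL}(3)\times\mathrm{GL}(2)$*, arXiv:1806.09767.
- [DR] H. Darmon and V. Rotger, *Diagonal cycles and Euler systems I*, Ann. Sci. ENS 47 (2014).
- [De] P. Deligne, *Les constantes des équations fonctionnelles des fonctions $L$*, in Lecture Notes in Math. 349 (1973).
- [EH] M. Emerton and D. Helm, *The local Langlands correspondence for $\mathrm{GL}_n$ in families*, Ann. Sci. ENS 47 (2014).
- [FO] O. Fouquet and T. Ochiai, *Control theorems for Selmer groups of nearly ordinary deformations*, J. Reine Angew. Math. 666 (2012).
- [GJ] S. Gelbart and H. Jacquet, *A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$*, Ann. Sci. ENS 11 (1978).
- [GS] M. Greenberg and M. A. Seveso, *Triple product $p$-adic $L$-functions for balanced weights*, arXiv:1506.05681.
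- [Gr] A. Groutides, *Integrality of $\mathrm{GL}_2\times\mathrm{GL}_2$ Rankin–Selberg integrals for ramified representations*, arXiv:2501.16972.
- [HT] M. Harris and J. Tilouine, *$p$-adic measures and square roots of special values of triple product $L$-functions*, Math. Ann. 320 (2001).
- [H1] H. Hida, *Galois representations into $\mathrm{GL}_2(\mathbf Z_p[[X]])$ attached to ordinary cusp forms*, Invent. Math. 85 (1986).
- [H2] H. Hida, *A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms II*, Ann. Inst. Fourier 38 (1988).
- [H3] H. Hida, *On $p$-adic Hecke algebras for $\mathrm{GL}_2$ over totally real fields*, Ann. of Math. 128 (1988).
- [H4] H. Hida, *Elementary theory of $L$-functions and Eisenstein series*, Cambridge, 1993.
- [Hs] M.-L. Hsieh, *Hida families and $p$-adic triple product $L$-functions*, arXiv:1705.02717.
- [Ic] A. Ichino, *Trilinear forms and the central values of triple product $L$-functions*, Duke Math. J. 145 (2008).
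- [Ja] H. Jacquet, *Automorphic forms on $\mathrm{GL}(2)$, Part II*, Lecture Notes in Math. 278 (1972).
- [JL] H. Jacquet and R. P. Langlands, *Automorphic forms on $\mathrm{GL}(2)$*, Lecture Notes in Math. 114 (1970).
- [Lo] D. Loeffler, *Spherical varieties and norm relations in Iwasawa theory*, J. Théor. Nombres Bordeaux 33 (2021).
- [Ma] A. Maksoud, *A canonical generator for congruence ideals of Hida families*, arXiv:2312.16706.
- [MS] J. Manning and J. Shotton, *Ihara's lemma for Shimura curves over totally real fields via patching*, arXiv:1907.06043.
- [MV] P. Michel and A. Venkatesh, *The subconvexity problem for $\mathrm{GL}_2$*, Publ. Math. IHÉS 111 (2010).
- [NPS] P. Nelson, A. Pitale and A. Saha, *Bounds for Rankin–Selberg integrals and quantum unique ergodicity for powerful levels*, J. Amer. Math. Soc. 27 (2014).
- [Pr] D. Prasad, *Trilinear forms for representations of $\mathrm{GL}(2)$ and local $\epsilon$-factors*, Compositio Math. 75 (1990).
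- [Ri] K. Ribet, *Congruence relations between modular forms*, Proc. ICM Warsaw 1983.
- [SV] Y. Sakellaridis and A. Venkatesh, *Periods and harmonic analysis on spherical varieties*, Astérisque 396 (2017).
- [SU] C. Skinner and E. Urban, *Sur les déformations $p$-adiques de certaines représentations automorphes*, J. Inst. Math. Jussieu 5 (2006).
- [Wa] J.-L. Waldspurger, *Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de symétrie*, Compositio Math. 54 (1985).
- [Wi] A. Wiles, *Modular elliptic curves and Fermat's last theorem*, Ann. of Math. 141 (1995).
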